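# $B^0_{d,s}\to f_1f_1$ decays with a positivity-constrained transverse distribution amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest uncertainty in the perturbative QCD (PQCD) rates of $B_s^0\to f_1(1420)f_1$, with $f_1=f_1(1285)$ or $f_1(1420)$, comes from the Gegenbauer moment $a_1^\perp$ of the flavor states $f_n$ and $f_s$. We isolate the spin-1 part of the two-point function of the operator that defines this moment and derive its operator product expansion through dimension six. There are three results.

(i) Positivity bounds the moment without quark-hadron duality. We find $|a_1^\perp(f_s)|\le0.84$ for central inputs, and $\le1.05$ with all inputs at their most favorable edges. The value used so far is $1.06\pm0.36$.

(ii) With duality, $a_1^\perp(f_s)=-0.75\pm0.12$ and $a_1^\perp(f_n)=-0.76\pm0.16$.

(iii) Interpolating the published PQCD results to these values gives ${\cal B}(B_s^0\to f_1(1420)f_1(1420))=1.59^{+0.83}_{-0.63}\times10^{-5}$, in place of $3.37^{+3.27}_{-2.18}\times10^{-5}$. The other five rates and four polarization fractions are also revised.

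## I. INTRODUCTION

The $f_1(1285)$ and $f_1(1420)$ are usually assigned to the isoscalar positions of the $1^3P_1$ nonet. With $f_n=(u\bar u+d\bar d)/\sqrt2$ and $f_s=s\bar s$,

$$\begin{pmatrix}f_1(1285)\\ f_1(1420)\end{pmatrix}=U\begin{pmatrix}f_n\\ f_s\end{pmatrix},\qquad U=\begin{pmatrix}\cos\phi_{f_1}&-\sin\phi_{f_1}\\ \sin\phi_{f_1}&\cos\phi_{f_1}\end{pmatrix}.\tag{1}$$

LHCb has measured $|\phi_{f_1}|\simeq24^\circ$ [1].

The $B_d^0\to f_1f_1$ modes were studied in QCD factorization in Ref. [2]. Jiang *et al.* [3] computed all six $B^0_{d,s}$ modes in leading-order PQCD, and theirs are the only $B_s^0$ predictions known to us. The largest is

$${\cal B}(B_s^0\to f_1(1420)f_1(1420))=3.37^{+3.27}_{-2.18}\times10^{-5}.\tag{2}$$

Almost all of this error, $^{+3.04}_{-2.00}\times10^{-5}$, is due to the Gegenbauer moments. The relevant one fixes the transverse distribution amplitude $\Phi_\perp=18a_1^\perp x(1-x)(2x-1)$. It was taken to be

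$$a_1^\perp(f_n)=-1.04\pm0.34,\qquad a_1^\perp(f_s)=-1.06\pm0.36\tag{3}$$

at 1 GeV.

These values go back to Yang's sum rules [4], which correlate the moment operator with the axial current and have no positivity property. As far as we know, they have not been replaced in $B$-decay calculations. Later work includes sum rules for the longitudinal amplitude [5] and a bound-state calculation of axial-vector amplitudes [6], with which we have not made a numerical comparison.

We instead correlate the moment operator with its own adjoint. The operator creates states of spin 1 and spin 2, but free massless quarks contribute only to spin 2. The spin-1 spectral function is therefore both positive and small, which restricts the $f_1$ couplings.

The sum-rule method is that of Ref. [7]. Equations of motion were used to relate first moments to quark-gluon matrix elements by Braun and Lenz [8] and by Ball and Zwicky [9]. Our Eq. (12) is the operator form, for this channel, of Eq. (29) of Ref. [9]. Correlators of related operators have been used in spectroscopy [10]. To our knowledge, the expansion (16) and the resulting bound on $a_1^\perp$ are new.

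The steps rest on different assumptions:

- Positivity and the operator identity are exact.
- The numerical bound uses a truncated operator product expansion (OPE).
- The determination of $a_1^\perp$ also uses duality.
- The branching ratios interpolate the tables of Ref. [3]. We have not repeated its PQCD integrations.

## II. FORMALISM AND PERTURBATIVE CALCULATIONS

### A. Dependence of the decay amplitudes on $a_1^\perp$

The amplitudes of Ref. [3] are linear combinations of Eqs. (25)–(60) of Ref. [11]. The distribution amplitudes $\phi^{T,s,t}$ are proportional to $a_1^\perp$, while $\phi$ and $\phi^{v,a}$ do not depend on it. With $r=m_{f_1}/m_B$, those formulas show the following.

1. Each transverse term has at most one factor $\phi^T$ and no factor $\phi$. Terms with $\phi^T$ are of order $r$, and the others are of order $r^2$.
2. In $B\to f_nf_s$, the emitted meson enters only through $\phi$ and $\phi^{v,a}$.
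3. The pure annihilation amplitudes $B_s^0\to f_nf_n$ and $B_d^0\to f_sf_s$ contain $a_1^\perp$ only in longitudinal terms of order $r^2$.

The two transverse amplitudes thus have exactly the form

$$A_{N,T}=A^{(0)}_{N,T}+a\,A^{(1)}_{N,T},\tag{4}$$

where $a=|a_1^\perp(f_s)|$ for $B_s^0$ and $a=|a_1^\perp(f_n)|$ for $B_d^0$. The transverse branching ratio ${\cal B}_T$ is a quadratic polynomial in $a$, and $\sqrt{{\cal B}_T}$ is convex. The longitudinal amplitudes are also affine in $a$, up to terms of order $r^2$.

The quantity to be determined is

$$g_q=\tfrac35f_{f_q}|a_1^\perp(f_q)|,\qquad \sum_{\rm pol}\big|\langle0|\bar q\,\not\! z\not\!\epsilon\,\gamma_5\,(z\cdot i\overleftrightarrow D)\,q|f_q(p)\rangle\big|^2=g_q^2(zp)^4 .\tag{5}$$

Here $f_{f_q}$ is the decay constant, $z^2=0$, and $\epsilon$ is a real unit vector orthogonal to $z$ and $p$. The state $i$ in Eq. (1) has coupling $U_{iq}g_q$. We keep the sign of $a_1^\perp$ from Ref. [4].

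### B. The spin-1 spectral function

Write $q=(\psi_\alpha,\bar\chi^{\dot\alpha})$, $\mathsf v=v_\mu\sigma^\mu$ and $\bar{\mathsf v}=v_\mu\bar\sigma^\mu$. For commuting spinors $\lambda$ and $\eta$, define

$$z^\mu=\lambda\sigma^\mu\bar\lambda,\quad w^\mu=\eta\sigma^\mu\bar\eta,\quad e^\mu=\lambda\sigma^\mu\bar\eta,\quad \omega=zw=-e\cdot e^*,\quad \psi_\lambda=\lambda^\alpha\psi_\alpha .$$

Let $P_1$ and $P_2$ denote $iD$ acting on $\psi$ and on $\chi$. We consider

$${\cal O}=\sqrt8\;e\cdot(P_1-P_2)\,\chi_\lambda\psi_\lambda ,\tag{6}$$

$$\Pi_{\cal OO}\equiv i\!\int\! d^4x\,e^{ipx}\langle T\,{\cal O}(x){\cal O}^\dagger(0)\rangle=(zp)^2\big[|ep|^2\,\Pi_A(p^2)+\omega\,\Pi_B(p^2)\big].\tag{7}$$

For $e=z$, the current in Eq. (5) is $({\cal O}+{\cal O}^\dagger)/\sqrt2$ up to phases. The two terms carry opposite helicities, so $f_q$ couples to ${\cal O}$ with the strength given in Eq. (5). For $f_n$ we use $({\cal O}_u+{\cal O}_d)/\sqrt2$.

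The operator belongs to the Lorentz representation $(\frac32,\frac12)$. In the rest frame it is a product of spin $\frac32$ polarized along $\vec z$ and spin $\frac12$ polarized along $-\vec w$. If $\theta$ is the angle between $\vec z$ and $\vec w$, the weights of total spin 1 and 2 are $3(1+\cos\theta)/8$ and $(5-3\cos\theta)/8$.

At $p^2=s$ we have $|ep|^2=\frac12(zp)(wp)(1+\cos\theta)$ and $s\omega=(zp)(wp)(1-\cos\theta)$. Inserting a complete set of states therefore gives

$$\frac1\pi{\rm Im}\,\Pi_{\cal OO}=(zp)^2\big[\rho_1(s)\,|ep|^2+\rho_2(s)\,(|ep|^2+2s\omega)\big],\qquad\rho_{1,2}\ge0,\tag{8}$$

where $\rho_J$ collects the states of spin $J$. The combination

$$\Pi_1\equiv p^2\Pi_A-\tfrac12\Pi_B=\int ds\,\frac{s\rho_1(s)}{s-p^2}+\text{polynomial}\tag{9}$$

contains spin 1 only. Its spectral function is $\rho_1=\sum_iU_{iq}^2g_q^2\,\delta(s-m_i^2)$ plus nonnegative terms.

The same projection is made by the divergence

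$${\cal J}=i\partial_\mu\bar\sigma^{\mu\dot\alpha\alpha}\frac{\partial^2{\cal O}}{\partial\lambda^\alpha\partial\bar\eta^{\dot\alpha}} .$$

This operation sends $(zp)^2|ep|^2$ to $4p^2(zp)^2(e^*p)$, and it sends $(zp)^2\omega$ to $-2(zp)^2(e^*p)$. Up to polynomials,

$$\Pi_{\cal JO}=4(zp)^2(e^*p)\,\Pi_1,\qquad \Pi_{\cal JJ}=16(zp)^2p^2\,\Pi_1 .\tag{10}$$

To evaluate ${\cal J}$, define the traceless matrix $\mathsf F=\frac12[P_{1\mu},P_{1\nu}]\sigma^\mu\bar\sigma^\nu$. In a color singlet, the commutator of the $P_2$ has the opposite sign. Since $i\partial=P_1+P_2$,

$$\frac{\cal J}{\sqrt8}=\frac{\partial}{\partial\lambda^\alpha}\Big[\lambda^\beta\big(P_1^2-P_2^2-2\mathsf F+\mathsf N\big)_\beta{}^\alpha\,\chi_\lambda\psi_\lambda\Big],\qquad \mathsf N=\mathsf P_1\bar{\mathsf P}_2-\mathsf P_2\bar{\mathsf P}_1 .\tag{11}$$

For quark mass $m$, the equations of motion are $\bar{\mathsf P}_1\psi=m\bar\chi$ and $\bar{\mathsf P}_2\chi=m\bar\psi$. They imply $P_1^2\psi=(m^2-\mathsf F)\psi$ and $P_2^2\chi=(m^2+\mathsf F)\chi$.

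Let $H=\chi_\lambda(\mathsf F\psi)_\lambda+(\mathsf F\chi)_\lambda\psi_\lambda$. The term $P_1^2-P_2^2$ in Eq. (11) gives $-4H$, and $-2\mathsf F$ gives $-2H$. For the last term, use $\mathsf N=2P_1\!\cdot\!P_2-2\mathsf P_2\bar{\mathsf P}_1$ on the index of $\psi$, and $\mathsf N=2\mathsf P_1\bar{\mathsf P}_2-2P_1\!\cdot\!P_2$ on that of $\chi$.

The scalar products cancel. The remaining mass terms can be completed to a total derivative, because the two added terms $\pm m\chi_\lambda\psi_\lambda$ also cancel. Hence

$${\cal J}=\sqrt8\,(2mK-6H),\qquad K=i\partial_\mu\big[(\lambda\sigma^\mu\bar\psi)\psi_\lambda+(\lambda\sigma^\mu\bar\chi)\chi_\lambda\big].\tag{12}$$

For free massless quarks ${\cal J}=0$, and so $\rho_1=0$.

### C. Operator product expansion

We compute each coefficient at its lowest order in $\alpha_s$, and drop condensates multiplied by $m^2$.

**Perturbative terms.** Label the quark, antiquark and gluon by 1, 2 and 3, with momenta $\mathsf k_i=\kappa_i\bar\kappa_i$. Put $z_i=zk_i$ and $s_{ij}=2k_ik_j$.

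Only one gluon helicity couples to $\mathsf F$, with $\mathsf F_{\alpha\beta}=\sqrt{8\pi\alpha_s}\,T^a\kappa_{3\alpha}\kappa_{3\beta}$ up to a phase. The matrix element of $H$ is then proportional to $\langle\lambda3\rangle(\langle\lambda2\rangle\langle31\rangle+\langle\lambda1\rangle\langle32\rangle)$. The Schouten identity and the color sum give

$$\sum|\langle0|H|q\bar qg\rangle|^2=32\pi\alpha_s\,z_3\,(2z_2s_{13}+2z_1s_{23}-z_3s_{12}).\tag{13}$$

In three-body phase space, $y=s_{12}/s$ has density $2(1-y)$. In units $s=zp=1$, the angular averages of $z_3$ and $z_3^2$ are $(1-y)/2$ and $(1-y)^2/3$. Thus $\langle z_3s_{12}\rangle=\frac1{12}$ and $\langle z_3^2s_{12}\rangle=\frac1{30}$.

Permutation symmetry and $\sum z_i=1$ give $\langle z_2z_3s_{13}\rangle=\frac12(\frac1{12}-\frac1{30})=\frac1{40}$. The average of Eq. (13) is therefore $32\pi\alpha_s s(zp)^2/15$. With the phase-space volume $s/256\pi^3$,

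$$16s^2\rho_1=\frac{288}{2\pi}\,\frac{s}{256\pi^3}\,\frac{32\pi\alpha_s s}{15},\qquad\text{so}\qquad \rho_1=\frac{3\alpha_s}{40\pi^3}.\tag{14}$$

Conformal symmetry gives an independent check. For an operator of dimension $\Delta$, the two-point function is proportional to $(zx)^3(wx)/(x^2)^{\Delta+2}$. Its Fourier transform has $\rho_1/\rho_2=3(\Delta-4)/\Delta$. The known anomalous dimension gives $\Delta=4+2\alpha_s/\pi$, and the free-quark value of $\rho_2$ is $1/20\pi^2$. These reproduce Eq. (14).

The operator $K$ creates $q\bar q$ pairs with $\sum|\langle K\rangle|^2=3s(z_1^2+z_2^2)$, whose angular average is $2s(zp)^2$. The two-body phase space is $1/8\pi$, so this adds $m^2/4\pi^2$ to $s\rho_1$.

**Dimension four.** These terms are polynomials in $\Pi_{\cal JJ}$, so they must be taken from $\Pi_{\cal JO}$ or $\Pi_{\cal OO}$. Appendix A shows that ${\cal G}=\langle\frac{\alpha_s}\pi G^2\rangle$ contributes $-{\cal G}/4p^2$ to $\Pi_1$.

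For the quark condensate, put $\kappa=\mathsf p\bar\lambda$. Contract one line using $\psi_\alpha\bar\psi_{\bar\lambda}\to i\kappa_\alpha/p^2$, and use $\langle\bar\psi^{\dot\alpha}\bar\chi_{\dot\beta}\rangle=-\frac14\delta^{\dot\alpha}_{\dot\beta}\langle\bar qq\rangle$ for the other. The two terms of $K$ contribute equally, and

$$\Pi_{K{\cal O}}=\sqrt8\,(zp)^2(e^*p)\,\frac{\langle\bar qq\rangle}{2p^2}.\tag{15}$$

By Eqs. (10) and (12), this adds $2m\langle\bar qq\rangle/p^2$ to $\Pi_1$.

**Dimension six.** Define $m_0^2$ by $\langle\bar qD^2q\rangle=\frac12m_0^2\langle\bar qq\rangle$. Lorentz invariance and the equation of motion give

$$\langle\chi_\alpha\mathsf F_\gamma{}^\delta\psi^\beta\rangle=n\,(2\delta_\alpha^\delta\delta_\gamma^\beta-\delta_\alpha^\beta\delta_\gamma^\delta),\qquad n=m_0^2\langle\bar qq\rangle/24 .$$

Contracting the $\psi$ line in $\Pi_{HK}$ yields

$$-\frac1{p^2}\big\langle[\chi_\lambda(\lambda\mathsf F\kappa)+(zp)(\mathsf F\chi)_\lambda]\,\psi^\beta\kappa_\beta\big\rangle=-(1+3)\,n\,\frac{(zp)^2}{p^2}.$$

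The $\chi$ line gives the same by charge conjugation. Since $\Pi_{\cal JJ}$ contains $-96m(\Pi_{HK}+\Pi_{KH})$, the contribution to $\Pi_1$ is $4m\,m_0^2\langle\bar qq\rangle/p^4$.

The other dimension-six terms vanish at leading order:

- The four-quark term of $\Pi_{HH}$ is a gluon propagator multiplying $\chi_{(\alpha}T^a\psi_{\beta)}$ and its adjoint. Their product lies in $(1,0)\otimes(0,1)$, which contains no scalar. This argument does not need vacuum saturation.
- Every three-gluon term contains both a self-dual and an anti-self-dual field strength. One of the two types appears only once, so again no scalar exists.
- The scalar part of $D\mathsf F\,D\bar{\mathsf F}$ reduces to $(D^\mu G_{\mu\nu})^2$, which is a four-quark term of order $\alpha_s^2$.

Collecting all terms,

$$\Pi_1=\int\! ds\,\frac{\varrho(s)}{s-p^2}-\frac{\frac14{\cal G}-2m\langle\bar qq\rangle}{p^2}+\frac{4m\,m_0^2\langle\bar qq\rangle}{p^4},\qquad \varrho(s)=\frac{3\alpha_s\,s}{40\pi^3}+\frac{m^2}{4\pi^2}.\tag{16}$$

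### D. The bound and the sum rule

Define $W_q=\sum_iU_{iq}^2m_i^2e^{-m_i^2/M^2}$ and

$$R_q(M^2,s_0)=\int_0^{s_0}\!ds\,\varrho(s)\,e^{-s/M^2}+\frac{\cal G}4-2m\langle\bar qq\rangle\Big(1-\frac{2m_0^2}{M^2}\Big).\tag{17}$$

Borel transform Eqs. (9) and (16), and discard all states except the two $f_1$ mesons. Positivity gives

$$\boxed{\,g_q^2\,W_q\le R_q(M^2,\infty)\,}\tag{18}$$

If the discarded states are instead represented by $\varrho$ above a threshold $s_0$, we obtain

$$g_q^2\,W_q=R_q(M^2,s_0).\tag{19}$$

We fix $s_0$ by requiring Eq. (19) and its first derivative in $1/M^2$ to hold together at $1/M^2=0$. This makes the sum rule reproduce the $f_1$ masses.

## III. NUMERICAL RESULTS AND DISCUSSIONS

The inputs are as follows.

(a) *Meson parameters.* As in Ref. [3], $\phi_{f_1}=24^\circ$, the masses are 1.28 and 1.42 GeV, $f_{f_n}=0.193$ GeV and $f_{f_s}=0.230$ GeV.

(b) *QCD parameters.* At 2 GeV, $m_s=93.5$ MeV and $\langle\bar uu\rangle=-(0.272\ {\rm GeV})^3$ [12]. We neglect $m_{u,d}$ and use the conventional ranges ${\cal G}=0.012\pm0.006$ GeV$^4$, $m_0^2=0.8\pm0.2$ GeV$^2$ and $\langle\bar ss\rangle/\langle\bar uu\rangle=0.9\pm0.2$. We assign $\pm50\%$ to the term (14) for its uncalculated corrections.

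(c) *Scales.* We use $\alpha_s=0.48$, $0.365$ and $0.30$ at $\mu^2=1$, 2 and 4 GeV$^2$. Both $g_q$ and $m_s$ scale as $\alpha_s^{4/9}$. The sum rules are evaluated at $\mu^2=2$ GeV$^2$, and $g_q$ is multiplied by 1.129 to quote it at 1 GeV.

### A. The Gegenbauer moments

With $M^2$ in GeV$^2$ and $R_q$ in units of $10^{-3}$ GeV$^4$,

$$R_n(M^2,\infty)=0.883M^4+3.00,\qquad R_s(M^2,\infty)=0.883M^4+0.264M^2+6.38-\frac{5.41}{M^2}.\tag{20}$$

We use $M^2\ge2$ GeV$^2$. Below about 1.8 GeV$^2$, the truncated $R_n$ would imply a mean value of $s$ smaller than $m_{f_1(1285)}^2$. Dimension-eight terms are not included.

At $M^2=2$ GeV$^2$, $W_n=0.724$ GeV$^2$ and $W_s=0.733$ GeV$^2$. The two mesons have nearly equal weights, so the bound hardly depends on $\phi_{f_1}$.

**TABLE I.** Upper bounds on $|a_1^\perp|$ at 1 GeV from Eq. (18). "Extreme" means that all ranges in (b) are moved together in the direction that weakens the bound.

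| | $f_n$ | $f_s$ |
|---|---|---|
| Used in Ref. [3] | $1.04\pm0.34$ | $1.06\pm0.36$ |
| $M^2=2$ GeV$^2$, central | 0.93 | 0.84 |
| $M^2=2$ GeV$^2$, extreme | 1.13 | 1.05 |
| $M^2=3$ GeV$^2$, central | 1.04 | 0.94 |

In the units of Eq. (20), the central $f_s$ value of Eq. (3) requires $g_s^2W_s=12.3$ at $M^2=2$ GeV$^2$. Its upper end requires 22.1. The OPE supplies 7.7 for all spin-1 states together, or 12.0 in the extreme case. The upper half of the adopted $f_s$ interval is therefore excluded to this order of the OPE.

The same expansion applies to the $a_1(1260)$. With a mass of 1.23 GeV and $f_{a_1}=0.238$ GeV, it gives $|a_1^\perp|\le0.76$, or 0.93 in the extreme case. Both lie below the central value 1.04 used for that meson [4,11].

The threshold condition gives $s_0=3.8$ GeV$^2$ for $f_n$ and $4.25$ GeV$^2$ for $f_s$. Table II shows that Eq. (19) is stable in $M^2$.

**TABLE II.** Evaluation of Eq. (19). $R_q$ is in $10^{-3}$ GeV$^4$, $W_q$ in GeV$^2$, and $g_q(1\ {\rm GeV})$ in GeV.

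| $M^2$ (GeV$^2$) | $R_n$ | $W_n$ | $g_n$ | $R_s$ | $W_s$ | $g_s$ |
|---|---|---|---|---|---|---|
| 2 | 5.00 | 0.724 | 0.094 | 6.35 | 0.733 | 0.105 |
| 3 | 5.87 | 0.962 | 0.088 | 8.47 | 1.016 | 0.103 |
| 4 | 6.47 | 1.109 | 0.086 | 9.78 | 1.196 | 0.102 |
| $\infty$ | 9.38 | 1.701 | 0.084 | 15.48 | 1.954 | 0.100 |

We take the central values at $M^2=3$ GeV$^2$. The relative errors are:

| Source | $g_n$ | $g_s$ |
|---|---|---|
| Gluon condensate | 13% | 9% |
| Perturbative term | 12% | 10% |
| $s_0\pm1$ GeV$^2$ | 8% | 6% |
| $M^2$ | 6% | 3% |
| $\mu^2=1$–4 GeV$^2$ | 5% | 5% |
| Strange condensates | – | 3% |

Adding them in quadrature gives $g_n=0.088\pm0.018$ GeV and $g_s=0.103\pm0.017$ GeV. At the central decay constants,

$$a_1^\perp(f_n)=-0.76\pm0.16,\qquad a_1^\perp(f_s)=-0.75\pm0.12 .\tag{21}$$

These lie near the lower ends of Eq. (3) in magnitude, with errors smaller by factors of two and three.

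The correlator of ${\cal O}$ with the axial current provides a check that does not involve ${\cal G}$. Appendix B gives

$$f_{f_q}m_{f_q}g_q=-2\langle\bar qq\rangle\Big[1+\frac{2\alpha_s}\pi\Big(\ln\frac{s_0}{\mu^2}-2\Big)\Big]+\frac{m\,s_0}{4\pi^2}.\tag{22}$$

Without the one-loop term, this yields $g_s=0.15$ GeV, close to the 0.146 GeV implied by Eq. (3). With it, $(g_n,g_s)=(0.115,0.119)$ GeV at the thresholds above. Thresholds lower by 1 GeV$^2$ give $(0.103,0.103)$ GeV.

These values are somewhat higher than those in Table II. They are compatible with them, given uncertainties of about 20% from $f_{f_n}$ and $\langle\bar ss\rangle$. We do not average the two results, because the one-loop correction in Eq. (22) is about 30%.

### B. *CP*-averaged branching ratios

Tables I–III of Ref. [3] give each central rate ${\cal B}_0$ and its Gegenbauer errors $+\delta_+$ and $-\delta_-$. We read these as the rates at the center and ends of the intervals (3), with the larger rate at larger $a$. In doing so we neglect the variation of $a_2^\parallel$, which is at most $\pm0.03$ and is absent from the transverse amplitudes.

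This reading can be tested on $B_s^0\to f_1(1420)f_1(1420)$. The published rates and longitudinal fractions give

$$\sqrt{{\cal B}_T}=(3.30,\ 5.49,\ 7.71)\times10^{-3}\quad\text{at}\quad a=0.70,\ 1.06,\ 1.42 .\tag{23}$$

The two increments agree within 2%, and the line extrapolates to zero at $a\approx0.16$. This is what Eq. (4) predicts when the order-$r$ term dominates. With the opposite orientation, the suppressed term $A^{(0)}$ would have to be twice the whole amplitude.

Let $\xi=(a-1.06)/0.36$ for $B_s^0$ and $\xi=(a-1.04)/0.34$ for $B_d^0$. The parabola through the three published points is

$${\cal B}(\xi)={\cal B}_0+\tfrac12(\delta_++\delta_-)\,\xi+\tfrac12(\delta_+-\delta_-)\,\xi^2 .\tag{24}$$

By Sec. II A, this form is exact for the transverse part. It is approximate for the longitudinal part.

Equation (21) corresponds to $\xi=-0.86\pm0.33$ for $B_s^0$ and $\xi=-0.82\pm0.47$ for $B_d^0$. Both central values are close to the published point $\xi=-1$. Replacing the parabola by a chord changes the central rates by at most 4%.

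**TABLE III.** Branching ratios, in units of $10^{-6}$ for $B_s^0$ and $10^{-7}$ for $B_d^0$. In the last column, the first error comes from Eq. (21). The second combines the other errors of Ref. [3], kept at their original relative size.

| Mode | Ref. [3] | $\delta_+,\ \delta_-$ | This work |
|---|---|---|---|
| $B_s^0\to f_1(1420)f_1(1420)$ | $33.7^{+32.7}_{-21.8}$ | 30.4, 20.0 | $15.9^{+6.0+5.7}_{-4.8-4.1}$ |
| $B_s^0\to f_1(1285)f_1(1420)$ | $7.50^{+6.94}_{-4.67}$ | 6.25, 4.16 | $3.79^{+1.25+1.52}_{-1.02-1.07}$ |
| $B_s^0\to f_1(1285)f_1(1285)$ | $3.70^{+3.49}_{-2.39}$ | 2.11, 1.55 | $2.33^{+0.48+1.75}_{-0.42-1.15}$ |
| $B_d^0\to f_1(1285)f_1(1285)$ | $6.64^{+8.70}_{-4.25}$ | 2.68, 1.40 | $5.4^{+0.6+6.7}_{-0.3-3.3}$ |
| $B_d^0\to f_1(1285)f_1(1420)$ | $5.05^{+5.85}_{-3.34}$ | 3.00, 1.92 | $3.4^{+0.9+3.4}_{-0.6-1.8}$ |
| $B_d^0\to f_1(1420)f_1(1420)$ | $1.00^{+1.05}_{-0.62}$ | 0.59, 0.33 | $0.71^{+0.14+0.62}_{-0.09-0.37}$ |

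For the leading mode, combining the errors gives

$${\cal B}(B_s^0\to f_1(1420)f_1(1420))=1.59^{+0.83}_{-0.63}\times10^{-5}.\tag{25}$$

The interval is 3.7 times narrower than in Eq. (2). The relative error falls from $^{+97}_{-65}\%$ to $^{+52}_{-40}\%$.

Without duality, the bound $a\le0.84$ alone gives ${\cal B}\le2.0\times10^{-5}$ at central values of the other parameters. The extreme bound gives $3.3\times10^{-5}$. The relative precision of the $B_d^0$ rates improves little, because their errors are dominated by the decay constants.

The observable cascade rate needs one further correction. Reference [3] takes ${\cal B}(f_1(1420)\to K_S^0K^\pm\pi^\mp)=64\%$, starting from a $K^*\bar K$ fraction of 96%.

For an isoscalar parent, the pion in $K\bar K\pi$ is charged with probability $2/3$. The neutral kaon is then a $K_S^0$ with probability $1/2$. The fraction is thus 32%, and

$${\cal B}\big(B_s^0\to(K_S^0K^\pm\pi^\mp)_{f_1(1420)}(K_S^0K^\pm\pi^\mp)_{f_1(1420)}\big)=1.6^{+0.8}_{-0.6}\times10^{-6},\tag{26}$$

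summed over charges. The earlier estimate was $1.38\times10^{-5}$.

### C. *CP*-averaged polarization fractions

The two published errors on $f_L$ must be paired with the two errors on the rate. In each of the four transversely dominated modes, pairing the larger $f_L$ with the larger rate makes $\sqrt{{\cal B}_T}$ concave, contrary to Eq. (4). The other pairing is therefore forced, and it is the one used in Eq. (23). Applying Eq. (24) separately to the longitudinal and total rates gives Table IV.

**TABLE IV.** Longitudinal fractions in percent, with the Gegenbauer error only.

| Mode | Ref. [3] | This work |
|---|---|---|
| $B_s^0\to f_1(1420)f_1(1420)$ | $10.6^{+9.8}_{-3.3}$ | $18^{+6}_{-4}$ |
| $B_d^0\to f_1(1285)f_1(1285)$ | $27.7^{+18.2}_{-9.9}$ | $42^{+10}_{-9}$ |
| $B_d^0\to f_1(1285)f_1(1420)$ | $18.0^{+13.0}_{-5.4}$ | $28^{+9}_{-6}$ |
| $B_d^0\to f_1(1420)f_1(1420)$ | $12.4^{+19.5}_{-6.0}$ | $27^{+13}_{-10}$ |

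We do not revise the other two fractions or the *CP* asymmetries, for which the published tables do not fix the pairing as clearly.

## IV. CONCLUSIONS AND SUMMARY

We have derived a positive spectral representation for the transverse coupling of $^3P_1$ mesons and computed its OPE through dimension six. The free-quark term is absent, and the four-quark and three-gluon terms vanish at leading order. The resulting bound excludes the upper half of the range of $|a_1^\perp(f_s)|$ used previously. The associated sum rule reduces the error on this moment from 0.36 to 0.12.

Within leading-order PQCD, the two largest $B_s^0\to f_1f_1$ rates fall by a factor of two. The leading one becomes $1.59^{+0.83}_{-0.63}\times10^{-5}$, with $f_L\approx18\%$. These predictions retain the systematic limitations of Ref. [3], including the $q\bar q$ assignment of the $f_1(1420)$. The main remaining errors on $a_1^\perp$ come from the gluon condensate and the uncalculated correction to Eq. (14).

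## APPENDIX A: THE GLUON CONDENSATE

At order $G^2$ only the color trace of two field strengths appears. It is therefore enough to use a constant Abelian field, $[P_{1\mu},P_{1\nu}]=iF_{\mu\nu}$, with

$$\langle F_{\mu\nu}F_{\rho\sigma}\rangle=c\,(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}),\qquad N_cc=\pi^2{\cal G}/6 .$$

Write $\zeta=zx$, $X=x^2$, $E=|ex|^2$ and $aFb=a^\mu F_{\mu\nu}b^\nu$.

Expand the propagator $i(P^2+\mathsf F)^{-1}\mathsf P$ to first order in the field and remove its Schwinger phase. The $\psi$ and $\chi$ propagators, contracted with $\lambda$ and $\bar\lambda$, are

$$\frac i{2\pi^2}(A\mp B),\qquad A=\frac\zeta{X^2},\qquad B=\frac{tx}{4X}.\tag{A1}$$

Here $tv=\frac12\lambda(\mathsf F\mathsf v+\mathsf v\bar{\mathsf F})\bar\lambda$ and $\bar{\mathsf F}=\frac i2F_{\mu\nu}\bar\sigma^\mu\sigma^\nu$, so $t$ is the dual field contracted with $z$. The second-order term of the massless propagator has zero vacuum average [13].

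The identities $\mathsf F\mathsf v-\mathsf v\bar{\mathsf F}=2iF_{\mu\nu}\sigma^\mu v^\nu$ and $\lambda\mathsf e=0$ imply $te=i\,zFe$. The required averages are then

$$\langle(ta)(tb)\rangle=c(za)(zb),\qquad\langle(e^*Fx)(tx)\rangle=0,$$

$$\langle(e^*Fx)(te)\rangle=ic\,\omega\zeta,\qquad\langle|eFx|^2\rangle=-c(\omega X+E).$$

On the $\psi$ line, the covariant derivatives at $x$ and at 0 act as $i\partial_\mu\mp\frac12F_{\mu\nu}x^\nu$. On the $\chi$ line the signs are reversed. With $\delta=\partial_1-\partial_2$, and $x_1=x_2=x$ after differentiation,

$$\langle T{\cal O}(x){\cal O}^\dagger(0)\rangle=\frac{2N_c}{\pi^4}\,(e\delta+i\,eFx)(e^*\delta-i\,e^*Fx)\,(A_1-B_1)(A_2+B_2).\tag{A2}$$

Apart from the prefactor, the terms of order $F^2$ with two, one and no factors of $B$ are

$$-c\zeta^2\Big(\frac\omega{4X^3}+\frac E{2X^4}\Big),\qquad-c\zeta^2\frac\omega{X^3},\qquad-c\zeta^2\Big(\frac\omega{X^3}+\frac E{X^4}\Big).$$

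Their sum, including the prefactor, is

$$\frac{\cal G}{3\pi^2}\Big[\frac1{64}(e\partial)(e^*\partial)(z\partial)^2\ln X-\frac\omega4(z\partial)^2\frac1X\Big].\tag{A3}$$

Under $i\int d^4x\,e^{ipx}$, we have $1/X\to4\pi^2/p^2$ and $\ln X\to-16\pi^2/p^4$. Hence

$$\Pi_A=-\frac{\cal G}{12p^4},\qquad\Pi_B=\frac{\cal G}{3p^2},\qquad\Pi_1=-\frac{\cal G}{4p^2}.\tag{A4}$$

As a check, replace ${\cal O}(x)$ by $-6\sqrt8H(x)$ and use $\langle\mathsf F^2\rangle=6c$. The same propagators give $\langle T{\cal J}(x){\cal O}^\dagger(0)\rangle=-12i{\cal G}\zeta^2(e^*x)/(\pi^2X^4)$. By Eq. (10), this again yields $\Pi_1=-{\cal G}/4p^2$.

## APPENDIX B: THE CORRELATOR WITH THE AXIAL CURRENT

This correlator has one invariant function, in which $f_q$ has residue $f_{f_q}m_{f_q}g_q$. The terms of Sec. II C that involve $K$ give the spectral density $m/4\pi^2$ and the power term $-2\langle\bar qq\rangle/Q^2$, where $Q^2=-p^2$. Sizable radiative corrections to such terms were found for $K$ and $K^*$ mesons in Refs. [8,14].

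We compute the one-loop correction from forward scattering on quarks of zero momentum, with $e=z$, in Feynman gauge and $d=4-2\varepsilon$. Relative to the tree term, in $\overline{\rm MS}$ units of $(\alpha_sC_F/4\pi)(\mu^2/Q^2)^\varepsilon$, the contributions are:

| Diagram | Value |
|---|---|
| Gluon between the external quarks | $d\int_0^1du\,u^{1-\varepsilon}(1-u)^{-1-\varepsilon}(2u-1)=-4/\varepsilon-6$ |
| Self-energy | $-1/\varepsilon-1$ |
| Axial vertex | $1/\varepsilon-1$ |
| Gluon from the covariant derivative to the hard quark | $-4\varepsilon^{-1}\int_0^1du\,u\,[u(1-u)]^{-\varepsilon}=-2/\varepsilon-4$ |

The tensor-vertex correction is a finite integral multiplied by $d-4$. The remaining diagrams are scaleless or vanish because $z^2=0$.

The sum is $-6/\varepsilon-12$. Its pole is removed by the renormalization of ${\cal O}$ and $\bar qq$, which supply $3/\varepsilon$ each. The power term is therefore multiplied by $1+(2\alpha_s/\pi)[\ln(Q^2/\mu^2)-2]$. Integration around $|p^2|=s_0$ gives Eq. (22).
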